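# One Sample Suffices for Optimal Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several Bayesian agents privately hold samples from an unknown distribution, and a principal wants the forecast she would make if she held all of them. Frongillo, Chen, and Kash showed that she can obtain it using one sample of her own for certain conjugate priors, and using two for the Dirichlet prior. We prove that one sample is enough for every statistical model and every prior, once agents are also scored on predictions about each other's reports. We assume at least two agents, whose private sample sizes are independent draws from distributions they commonly know. A single mechanism and a single aggregation formula serve for all models on a given outcome space, and truthful reporting is the only strategy that survives iterated strict dominance. The reason is a structural fact: the agents' higher-order beliefs about one fresh sample determine the pooled forecast. For finite outcome spaces and at least three agents, we also give an approximate version with polynomially many questions and inverse-polynomial incentives, uniformly over priors. In contrast, if agents holding $N$ samples each are scored separately, the principal needs exactly $N$ samples in the worst case.

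## 1 Introduction

A health agency asks two clinics how likely a treatment is to work on the next patient. One has treated two patients and the other two hundred, but the agency does not know which is which. It can follow a single patient of its own and pay the clinics according to the result. A bet on that patient reveals each clinic's forecast, but not the experience behind it, and the agency needs both in order to combine the forecasts.

The clinics do differ in one testable way. The inexperienced clinic thinks that the other's forecast says a great deal about the agency's patient, while the experienced clinic thinks that it says little. A bet on the patient *together with the other clinic's report* can therefore tell them apart. We show that this idea, when iterated, solves the aggregation problem for every model.

We work in the setting of Frongillo, Chen, and Kash (2015). Agents observe independent samples from a distribution drawn from a common prior. The principal seeks the distribution of a new sample given all of the agents' data. Those authors score each agent separately and assume a conjugate prior, so that experience is a single hyperparameter. They characterize when one sample suffices, show that it can fail for a coin, and repair the categorical case with a second sample. They then ask how far such results extend among exponential families. Behind their conjectures is a general question: how much data must the principal have in order to aggregate optimally?

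We answer it as follows.

1. **One sample always suffices** (Theorem 5). The outcome space is any standard Borel space, and the model and prior are arbitrary, including nonparametric ones. The principal need not know them. The mechanism is dominance solvable, so it has no uninformative equilibria.
2. **The incentives can be made polynomial** (Theorem 9). For a fixed finite outcome space and at least three agents, polynomially many questions suffice for approximate aggregation, even if agents only approximately optimize. The bounds do not depend on the prior.
3. **Scoring agents against each other is necessary** (Theorem 10). Separate scoring requires as many samples as an agent holds, even for estimating the weight in a mixture of two known densities.

The first two results ask more of the agents than separate scoring does. They must share beliefs about how many samples each might have, which we take to be independent, and they must reason about one another's rationality.

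### Related Work

Our mechanisms are sums of quadratic scores (Brier 1950). Fang, Stinchcombe, and Whinston (2007) elicit and use confidence in a Normal model, a case which Frongillo, Chen, and Kash generalize. Casalaina-Martin et al. (2017) study elicitation with several observations. Azrieli et al. (2025) show that a single expert can be made to reveal exactly his predictive distribution for the principal's data, so that more observations give higher moments of his posterior. We obtain the higher moments from the other agents.

Scoring agents against peers is the idea of peer prediction (Miller, Resnick, and Zeckhauser 2005). Chen, Shen, and Zheng (2020) apply it to datasets. They make truthful reporting an equilibrium, and give conditions on the model under which distorting one's posterior is strictly worse. Without any ground truth, however, every finite mechanism also has an equilibrium in which agents ignore their data. Gao, Wright, and Leyton-Brown (2016) find, in a model of costly evaluation, that limited ground truth is better used without peer prediction. In our problem, peers reduce the ground truth needed from $N$ samples to one.

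Eliciting a hierarchy of beliefs by iterated scoring rules is a known device (Abreu and Matsushima 1992; Dekel, Fudenberg, and Morris 2006), and we claim no novelty for it. Samet (1998) treats iterated expectations as linear operators, as we do. Prelec, Seung, and McCoy (2017) and Chen, Mueller-Frank, and Pai (2021) aggregate large crowds using second-order beliefs. The result closest to ours is in the appendix of the latter paper. It shows that the entire hierarchies of finitely many agents give the full-information posterior, *provided that each hierarchy identifies the agent's signal*. For general signals, hierarchies may reveal nothing at all. Our contribution is to prove that when the signals are samples, no such proviso is needed.

Finally, repeated announcement of forecasts leads to agreement but need not pool information (Geanakoplos and Polemarchakis 1982). Ostrovsky (2012) characterizes the securities for which markets always pool it. We show in Section 3 that announcements can fail in our setting too.

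## 2 Model and Background

### Agents and Their Samples

Let $\mathcal X$ be a standard Borel space and $\{p(\cdot\mid\theta)\}$ a measurable family of distributions on it. Nature draws $\theta$ from a prior $\pi$. There are $m\ge2$ agents, with sample sizes $N_1,\dots,N_m\in\{0,1,2,\dots\}$ that are independent of each other and of $\theta$. Agent $i$ privately observes
$$X_i=(x_{i,1},\dots,x_{i,N_i}),$$
including its length. The principal observes one sample $x$. Given $\theta$ and the sizes, all samples are independent with law $p(\cdot\mid\theta)$.

The agents commonly know the joint distribution. The sizes may have different distributions, and may be deterministic or unbounded. We write $X=(X_1,\dots,X_m)$, and let
$$d_i=\sup\{k:\Pr[N_i=k]>0\}\le\infty$$
be the largest possible size of agent $i$'s dataset. Equalities between random variables, and measurability, are understood up to null sets.

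### Mechanisms and Aggregation

The agents simultaneously submit reports $r=(r_1,\dots,r_m)$, and agent $i$ receives a bounded score $S_i(r,x)$. A strategy is a measurable map from datasets to reports. It is *strictly dominated* if another strategy earns a strictly larger expected score against every remaining profile of the other agents' strategies. A mechanism is *dominance solvable* if deleting all strictly dominated strategies in rounds $1,2,\dots$ leaves exactly one profile.

Following Frongillo, Chen, and Kash, we call $p(x\mid X)$ the *global posterior predictive distribution*, or global PPD.

**Definition 1.** A mechanism and an aggregator $G$ *achieve optimal aggregation* if the mechanism is dominance solvable and, under the surviving profile, $G(r)=p(x\mid X)$ almost surely.

### Unbiased Estimators

For $h\in L^2(X_i)$, let
$$A_ih=\mathbb E[h\mid\theta]\in L^2(\pi).$$
Thus $h$ is an unbiased estimator of $A_ih$. The operator $A_i$ has norm at most one, and its adjoint is $A_i^*f=\mathbb E[f(\theta)\mid X_i]$. The variables $x,X_1,\dots,X_m$ are independent given $\theta$. Hence, if $Z$ is a square-integrable function of $x$ and the data of agents other than $i$,
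$$\mathbb E[Z\mid X_i]=A_i^*\,\mathbb E[Z\mid\theta].\tag{1}$$

For bounded measurable $\psi$ on $\mathcal X$, put $\bar\psi(\theta)=\mathbb E[\psi(x)\mid\theta]$. A *monomial of degree $k$* is a product $\bar\psi_1\cdots\bar\psi_k$, the empty product being $1$. Let $V_d$ be the closed span in $L^2(\pi)$ of the monomials of degree at most $d$.

**Lemma 1.** *Every monomial of degree $k\le d_i$ equals $A_ih$ for some bounded $h$. Moreover, $A_ih\in V_{d_i}$ for every $h\in L^2(X_i)$.*

*Proof.* For the first claim, take
$$h=\frac{\mathbf 1\{N_i\ge k\}}{\Pr[N_i\ge k]}\prod_{l=1}^k\psi_l(x_{i,l}).$$
For the second, the functions $\mathbf 1\{N_i=k\}\prod_{l\le k}\psi_l(x_{i,l})$ with $k\le d_i$ span a dense subspace of $L^2(X_i)$. The continuous operator $A_i$ sends each to a multiple of a monomial of degree $k$. ∎

## 3 Aggregation from a Single Sample

Our mechanism asks for the probabilities of a list of events. Fix a countable algebra $\mathcal B$ generating the measurable subsets of $\mathcal X$. A *question for agent $i$* is a statement of the form
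$$\text{“}x\in B,\ \text{ and }\ r_{q_1}\in I_1,\ \dots,\ r_{q_k}\in I_k\text{.”}$$
Here $B\in\mathcal B$, the $I_l$ are intervals with rational endpoints, the $q_l$ are previously defined questions for agents other than $i$, and $r_q$ is the answer submitted to $q$. The question has *depth* one if $k=0$. Otherwise its depth is one more than the largest depth of the $q_l$.

There are countably many questions. Give those of each agent positive weights $w_q$ summing to one. In the **universal mechanism**, agent $i$ submits a number $r_q\in[0,1]$ for each of his questions and is paid
$$S_i=1-\sum_q w_q\,(r_q-Z_q)^2\in[0,1],$$
where $Z_q$ is the indicator that statement $q$ is true. The *truthful* answers are defined by induction on depth as $R_q=\mathbb E[Z_q\mid X_i]$, with $Z_q$ evaluated at the other agents' truthful answers.

We will use only one property of these answers: they include each agent's beliefs about the sample and the others' answers.

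**Definition 2.** A family of $\sigma$-fields $\mathcal F_i\subseteq\sigma(X_i)$ is *closed* if, for each $i$, the variable $\mathbb E[Z\mid X_i]$ is $\mathcal F_i$-measurable whenever $Z$ is bounded and measurable with respect to $\sigma(x)\vee\bigvee_{j\ne i}\mathcal F_j$.

**Lemma 2.** *The universal mechanism is dominance solvable, and the surviving profile is truthful. The $\sigma$-fields generated by the agents' truthful answers form a closed family.*

*Proof.* An agent's answers do not affect the indicators in his own score. So the truthful profile is an equilibrium, and is never deleted.

Suppose all remaining strategies are truthful at depths below $t$, and let $q$ have depth $t$. Against every remaining profile, replacing $r_q$ by $R_q$ raises the expected score by $w_q\mathbb E[(r_q-R_q)^2]$. The next round therefore deletes every strategy that is untruthful at depth $t$. The first claim follows by induction.

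At the truthful profile, the events named in agent $i$'s questions are closed under intersection and generate $\sigma(x)\vee\bigvee_{j\ne i}\mathcal F_j$. Their conditional probabilities given $X_i$ are his answers. Closedness follows from the monotone class theorem. ∎

Now fix any closed family, and write $P_ih=\mathbb E[h\mid\mathcal F_i]$. The next lemma says that if one agent's expectation of an estimator is known, then the estimator can be replaced by a known one with the same mean.

**Lemma 3.** *Let $i\ne j$ and $d_i\le d_j$. If $h$ is a bounded function of $X_i$ and $\mathbb E[h\mid X_j]$ is $\mathcal F_j$-measurable, then $A_iP_ih=A_ih$.*

*Proof.* Let $u=h-P_ih$ and $z=\mathbb E[u\mid X_j]$. By the hypothesis and closedness, $z$ is $\mathcal F_j$-measurable. By closedness again, $\mathbb E[z\mid X_i]$ is $\mathcal F_i$-measurable, and hence orthogonal to $u$. Therefore
$$\mathbb E[z^2]=\mathbb E[zu]=\mathbb E\big[\mathbb E[z\mid X_i]\,u\big]=0.$$
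By (1), this says $A_j^*A_iu=0$. So $A_iu$ is orthogonal to the range of $A_j$, and hence to $V_{d_j}$ by Lemma 1. The same lemma gives $A_iu\in V_{d_i}\subseteq V_{d_j}$. Thus $A_iu=0$. ∎

The principal's sample can now be used repeatedly. Multiplying a known estimator by $\psi(x)$ raises its degree by one. Lemma 3 then produces a known estimator of the same quantity that does not involve $x$, so the sample is free to be used again.

**Theorem 4.** *Let $(\mathcal F_i)$ be a closed family, and let $\mathcal F=\bigvee_i\mathcal F_i$. Then*
$$p(x\mid X)=p(x\mid\mathcal F).$$
*If at least two agents attain $\max_i d_i$, then also $p(\theta\mid X)=p(\theta\mid\mathcal F)$, and $p(\theta\mid X_i)=p(\theta\mid\mathcal F_i)$ for every $i$.*

*Proof.* Relabel the agents so that $d_m$ is largest. In the first two steps, fix $i<m$.

*Step 1: every monomial $f$ of degree at most $d_i$ equals $A_ih$ for a bounded $\mathcal F_i$-measurable $h$.* In degree zero, take $h=1$. Suppose $f=A_ih$ is such a representation in degree $k<d_i$, and consider $\bar\psi f$. Lemma 1 gives a bounded function $h'$ of $X_i$ with $A_ih'=\bar\psi f$. The variables $h'$ and $\psi(x)h$ have the same mean given $\theta$, so by (1),
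$$\mathbb E[h'\mid X_m]=\mathbb E[\psi(x)h\mid X_m].$$
The right side is $\mathcal F_m$-measurable by closedness. Lemma 3 now gives $A_iP_ih'=\bar\psi f$, which completes the induction.

*Step 2: $A_iP_ih=A_ih$ for every bounded function $h$ of $X_i$.* By Step 1, (1), and closedness, $A_m^*f$ is $\mathcal F_m$-measurable for every monomial $f$ of degree at most $d_i$. By linearity and continuity, this holds for all $f\in V_{d_i}$. In particular, $\mathbb E[h\mid X_m]=A_m^*A_ih$ is $\mathcal F_m$-measurable, and Lemma 3 applies.

*Step 3: for all bounded $\psi$ and all bounded functions $h_i$ of $X_i$,*
$$\mathbb E\Big[\psi(x)\prod_{i=1}^m h_i\Big]=\mathbb E\Big[\psi(x)\prod_{i=1}^m P_ih_i\Big].\tag{2}$$
The left side equals $\mathbb E[\bar\psi\prod_iA_ih_i]$, so Step 2 lets us replace $h_i$ by $P_ih_i$ for each $i<m$. The conditional expectation of $\psi(x)\prod_{i<m}P_ih_i$ given $X_m$ is $\mathcal F_m$-measurable by closedness. We may therefore also replace $h_m$ by $P_mh_m$.

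*Step 4: conclusion.* Let $H=\prod_ih_i$. Apply (2) with $\psi=1$ and with $h_iz_i$ in place of $h_i$, where $z_i$ is bounded and $\mathcal F_i$-measurable. This shows that $\mathbb E[H\mid\mathcal F]=\prod_iP_ih_i$. So (2) reads
$$\mathbb E[\psi(x)H]=\mathbb E\big[\psi(x)\,\mathbb E[H\mid\mathcal F]\big]=\mathbb E\big[\mathbb E[\psi(x)\mid\mathcal F]\,H\big].$$
The products $H$ span a dense subspace of $L^2(X)$. Hence $\mathbb E[\psi(x)\mid X]=\mathbb E[\psi(x)\mid\mathcal F]$.

If two agents attain $\max_id_i$, either may play the role of agent $m$, so Step 2 holds for every $i$. For any bounded $f(\theta)$ we then have $\mathbb E[fh]=\mathbb E[fP_ih]$, which gives $p(\theta\mid X_i)=p(\theta\mid\mathcal F_i)$. Likewise (2) holds with $f(\theta)$ in place of $\psi(x)$, and Step 4 gives $p(\theta\mid X)=p(\theta\mid\mathcal F)$. ∎

It remains to compute the global PPD without knowing the model. Enumerate the questions of agents $2,\dots,m$. Given the reports, let $C_t$ be the statement that the answer to each of the first $t$ of these questions lies in the dyadic interval $[a2^{-t},(a+1)2^{-t})$ which actually contains it. Agent 1 has answered the question "$x\in B$ and $C_t$." Call that answer $r_1(B,C_t)$, and set
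$$G(r)(B)=\lim_{t\to\infty}\frac{r_1(B,C_t)}{r_1(\mathcal X,C_t)},\qquad B\in\mathcal B.\tag{3}$$
If these limits do not define a probability measure, let $G(r)$ be a fixed default.

**Theorem 5.** *For every standard Borel space $\mathcal X$ and every $m\ge2$, the universal mechanism with aggregator (3) achieves optimal aggregation with one sample. It does so simultaneously for all models $p(\cdot\mid\theta)$, all priors $\pi$, and all distributions of the independent sample sizes.*

*Proof.* By Lemma 2, the reports are truthful and generate a closed family. The possible statements $C_t$ then form a finite partition $\mathcal G_t$ of the probability space. These partitions refine one another and generate $\bigvee_{j\ge2}\mathcal F_j$.

Almost surely, the denominator in (3) is positive and the ratio equals $\Pr[x\in B\mid X_1,\mathcal G_t]$. By the martingale convergence theorem it tends to
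$$\Pr[x\in B\mid X_1,\mathcal F_2,\dots,\mathcal F_m].$$
This conditioning lies between $\mathcal F$ and $\sigma(X)$, so by Theorem 4 the limit is $\Pr[x\in B\mid X]$. Since $\mathcal B$ is a countable generating algebra, $G(r)=p(x\mid X)$ almost surely. ∎

In a finite model known to the principal, she can answer the questions on the agents' behalf and simply ask for their data. The rapidly decreasing weights below follow Abreu and Matsushima (1992).

**Corollary 6.** *Suppose $\mathcal X$ is finite, the sizes are bounded, and the principal knows the joint distribution. There is a one-sample mechanism in which each agent reports a dataset and truthful reporting is an equilibrium. Under every profile surviving iterated strict dominance, Bayes' rule applied to the reported datasets gives the global PPD.*

*Proof.* Each agent may report any of his finitely many datasets of positive probability. Choose finitely many questions that separate every pair of datasets separated by some question, and recursively include the questions they mention. Let $Q$ be their number. Let $\Delta$ be the smallest nonzero difference between two truthful answers to the same chosen question, or $1$ if there is none. Score a reported dataset by the answers it implies, giving depth $t$ the weight $\alpha^t$, where $0<\alpha<\Delta^2/(Q+1)$.

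Truthful reporting is an equilibrium as before. Suppose the remaining strategies imply truthful answers below depth $t$. An agent whose report implies a wrong answer at depth $t$ gains at least $\alpha^t\Delta^2-Q\alpha^{t+1}>0$ by switching to his true dataset. By induction, all surviving reports imply the truthful answers.

Applying (2) with $\psi=1$ to indicators of the reported datasets shows that the reported profile has positive probability. By Theorem 4 it has the same global PPD as the true profile. ∎

Theorem 4 also covers almost every correlation between the sizes.

**Corollary 7.** *Fix a finite $\mathcal X$, a model, and a prior. Let $(N_1,\dots,N_m)$ be independent of $\theta$, with joint law $\omega$ on $\{0,\dots,N\}^m$. The universal mechanism achieves optimal aggregation for Lebesgue-almost every $\omega$.*

*Proof.* We may restrict to $\omega$ of full support. Then an agent's possible datasets, and his posteriors over $\theta$, do not depend on $\omega$. A family $(\mathcal F_i)$ is a tuple of partitions of these datasets, and its closedness is a system of polynomial equations in $\omega$.

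If some cell contains two datasets with different posteriors, these equations fail for the uniform $\omega$, by Theorem 4. They therefore hold only on a null set. There are finitely many tuples, so for almost every $\omega$, every closed family determines each agent's posterior. It then determines the global posterior, whose density with respect to $\pi$ is proportional to the product of the individual densities. Lemma 2 and the rest of the proof of Theorem 5 do not use independence of the sizes. ∎

We close the section with three examples.

**One coin.** Let the bias of a coin be uniform, and let agent 2 hold exactly one flip. His depth-one answer reveals that flip. If agent 1 has seen $s$ heads and $s$ tails, he forecasts $1/2$ whatever $s$ is. However, he assigns probability $(s+2)/(2s+3)$ to the event that $x$ matches agent 2's flip, and this reveals $s$. Here the peer supplies the second sample in the mechanism of Frongillo, Chen, and Kash. Theorem 4 shows that the approach succeeds even when no agent's forecast reveals his data.

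**Five coins.** One of coins 1 and 2, chosen at random, is fair. The other is equally likely to be two-headed or two-tailed. The same holds independently for coins 3 and 4. Coin 5 is two-headed if the fair coins are $\{1,3\}$ or $\{2,4\}$, and two-tailed otherwise. A sample consists of a uniformly chosen coin and the result of flipping it. Two agents hold two samples each.

An agent's forecast is uniform exactly when he has seen both faces of one coin. This event has probability $1/25$ under every $\theta$, so announcing it conveys nothing about $\theta$. If it happens to both agents, repeated announcement of forecasts stays at the uniform distribution forever. Yet if one saw both faces of coin 1 and the other both faces of coin 3, together they know that coin 5 is two-headed. A prediction market on $x$ with myopic traders thus fails where the universal mechanism succeeds.

**Signals that are not samples.** Let $\theta=(u,v)$ consist of two independent fair bits. Agent 1 sees $u$, agent 2 sees $v$, and the principal sees $x=u\oplus v$. These observations are independent given $\theta$, and the agents jointly know $x$. But the trivial $\sigma$-fields form a closed family. So Theorem 4 does not follow from conditional independence alone.

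## 4 Polynomial Incentives

The incentives in Section 3 are strict but may be arbitrarily weak. We now carry out the induction of Theorem 4 by gradient descent, with the agents supplying the gradients. We need a standard estimate for inexact gradients (cf. Schmidt, Le Roux, and Bach 2011).

**Lemma 8.** *Let $L$ be a linear map of norm at most one between Hilbert spaces, and let $C$ be a closed convex set of diameter at most $M$. Given $f$, let $f^*$ be the point of $L(C)$ nearest to $f$. Suppose $h_0\in C$ and*
$$h_{s+1}=\mathrm{Proj}_C(h_s+v_s),\qquad\|v_s-L^*(f-Lh_s)\|\le\eta.$$
*Then the average $\bar h$ of $h_1,\dots,h_t$ satisfies $\|L\bar h-f^*\|^2\le M^2/t+2\eta M$.*

*Proof.* Let $F(h)=\frac12\|Lh-f\|^2$. By weak compactness it has a minimizer $h^*$ on $C$, and $Lh^*=f^*$. Convexity and $\|L\|\le1$ give
$$F(h_{s+1})-F(h^*)\le\langle\nabla F(h_s),h_{s+1}-h^*\rangle+\tfrac12\|h_{s+1}-h_s\|^2.$$
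Replacing $\nabla F(h_s)$ by $-v_s$ changes the right side by at most $\eta M$. The projection satisfies $\langle-v_s,h_{s+1}-h^*\rangle\le\langle h_s-h_{s+1},h_{s+1}-h^*\rangle$. Together these give
$$F(h_{s+1})-F(h^*)\le\tfrac12\|h_s-h^*\|^2-\tfrac12\|h_{s+1}-h^*\|^2+\eta M.$$
Averaging over $s$ yields $F(\bar h)-F(h^*)\le M^2/(2t)+\eta M$. Since $f^*$ is the projection of $f$ onto $L(C)$, the left side is at least $\frac12\|L\bar h-f^*\|^2$. ∎

A *$\delta$-equilibrium* is a profile of possibly randomized strategies from which no agent can gain more than $\delta$ in expectation. For $|\mathcal X|=K$, let $D=\binom{N+K}{K}$ be the number of count vectors of datasets of size at most $N$. For fixed $K$ this is polynomial in $N$.

**Theorem 9.** *Let $|\mathcal X|=K$, $m\ge3$, $N\ge1$, and $\varepsilon\in(0,1)$. Suppose $N_i\le N$ for all $i$, and $\Pr[N_i=N]\ge\rho>0$ for $i=1,2,3$. There are $Q$ and $\delta>0$, with $Q$ and $1/\delta$ bounded by a fixed polynomial in $D,m,1/\rho,1/\varepsilon$, and a one-sample mechanism with scores in $[0,1]$ that asks each agent for at most $Q$ numbers, such that the following holds. In every $\delta$-equilibrium, the principal's output $\hat p$ satisfies*
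$$\mathbb E\,\big\|\hat p-p(\theta\mid X)\big\|_{\mathrm{TV}}\le\varepsilon.$$
*The induced forecast is therefore within $\varepsilon$ of the global PPD in the same sense. The scores depend only on $K,N,m,\rho,\varepsilon$. The model and prior are used only to compute $\hat p$.*

*Proof.* Put $M=\rho^{-2}$, and let $t$ be an integer chosen below. Each question asks an agent for the expectation of a target $Z_q\in[-M,M]$, which is a function of $x$ and the other agents' answers. Answers lie in $[-M,M]$. Although we describe the questions in order, all are answered simultaneously. Set
$$S_i=1-\frac1{4M^2Q}\sum_q(r_q-Z_q)^2,\qquad Q=3Dt^2,\qquad\delta=\frac1{4M^2Qt^2}.$$

Fix a $\delta$-equilibrium, and extend $A_i$ to functions of agent $i$'s data and private random coins. Norms are $L^2$ norms. An agent can correct a single answer without changing his targets, so each of his answers satisfies
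$$\big\|r_q-\mathbb E[Z_q\mid X_i]\big\|\le1/t.\tag{4}$$

We will also use a transfer property. If $h$ is a function of agent $i$'s data and coins with values in $[0,a]$, and $j\le3$, then $A_ih=A_jh'$ for some $h'$ with values in $[0,a/\rho]$. Indeed, set $h'=0$ unless $N_j=N$. On that event, evaluate $h$ on an initial segment of $X_j$, average over agent $i$'s size and coins, and divide by $\Pr[N_j=N]$.

*Step 1: copying an estimator.* Let $h\in[0,1/\rho]$ be a function of agent 1's answers. Start from $g_0=0$. For $s=0,\dots,t-1$:

- ask agent 3 for the expectation of $h-g_s$, and call his answer $u_s$;
- ask agent 2 for the expectation of $u_s$, and call his answer $v_s$;
- let $g_{s+1}$ be $g_s+v_s$ clipped to $[0,M]$.

Let $\mathrm{Copy}(h)$ be the average of $g_1,\dots,g_t$. It is a function of agent 2's answers alone.

By (1) and (4), Lemma 8 applies with $L=A_3^*A_2$, $f=A_3^*A_1h$, $C=\{0\le g\le M\}$, and $\eta=2/t$. The transfer property gives $f\in L(C)$. Hence $e=A_2\mathrm{Copy}(h)-A_1h$ satisfies $\|A_3^*e\|^2\le5M^2/t$. The transfer property also gives $e=A_3z$ with $|z|\le M/\rho$. Thus
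$$\|e\|^2=\langle A_3^*e,z\rangle\le\sqrt5\,M^2\rho^{-1}t^{-1/2},$$
and so
$$\|A_2\mathrm{Copy}(h)-A_1h\|\le2M^2t^{-1/4}.\tag{5}$$

*Step 2: raising the degree.* For a count vector $c$ of total $|c|\le N$, let $b_c(\theta)$ be the probability that $|c|$ samples have counts $c$. Write $c-x$ for $c$ with one occurrence of $x$ removed. Any term indexed by $c-x$ is zero if $x$ does not occur in $c$. For $c\neq0$,
$$b_c=\sum_xp(x\mid\theta)\,b_{c-x}.$$

We build two estimators of $b_c$: a function $h^c\in[0,1/\rho]$ of agent 1's answers, and a function $g^c\in[0,M]$ of agent 2's answers. For $c=0$ both are $1$. Given those of smaller total, start from $h_0=0$. For $s=0,\dots,t-1$:

- ask agent 1 for the expectation of $g^{c-x}-\mathrm{Copy}(h_s)$, where $x$ is the principal's sample, and call his answer $y_s$;
- let $h_{s+1}$ be $h_s+y_s$ clipped to $[0,1/\rho]$.

Let $h^c$ be the average of $h_1,\dots,h_t$, and let $g^c=\mathrm{Copy}(h^c)$.

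Put $f^c=\sum_xp(x\mid\theta)A_2g^{c-x}$. By (1), (4), and (5), Lemma 8 applies with $L=A_1$, $f=f^c$, $C=\{0\le h\le1/\rho\}$, and $\eta=1/t+2M^2t^{-1/4}$. So $A_1h^c$ is within $3M^2t^{-1/8}$ of the projection of $f^c$ onto $A_1(C)$.

This convex set contains $b_c$. To see this, take the indicator that $N_1=N$ and the first $|c|$ samples have counts $c$, and divide by $\Pr[N_1=N]$. Projection therefore does not increase the distance to $b_c$. With $\beta=5M^2t^{-1/8}$, we obtain
$$\max\big\{\|A_1h^c-b_c\|,\ \|A_2g^c-b_c\|\big\}\le\|f^c-b_c\|+\beta.\tag{6}$$

Let $\sigma_k^2=\sum_{|c|=k}\|A_2g^c-b_c\|^2$. Jensen's inequality gives, pointwise in $\theta$,
$$\sum_{|c|=k+1}(f^c-b_c)^2\le\sum_xp(x\mid\theta)\sum_{|c|=k+1}(A_2g^{c-x}-b_{c-x})^2=\sum_{|c|=k}(A_2g^c-b_c)^2.$$
Thus $\sigma_{k+1}\le\sigma_k+\sqrt D\beta$. Since $\sigma_0=0$, the left side of (6) is at most $N\sqrt D\beta$ for every $c$.

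*Step 3: eliciting the posteriors.* For each $c$, ask agent 1 for the expectation of $g^c$, and ask every other agent for the expectation of $h^c$. Call the answers $a_i^c$. No agent has now been asked more than $D(t^2+t+1)\le Q$ questions.

Let $c_i$ be the count vector of $X_i$, and put $\ell_c=b_c/\mathbb E[b_c]$ whenever the denominator is positive. Agent $i$'s posterior has density $\ell_{c_i}$ with respect to $\pi$. By (1), (4), and Step 2,
$$\big\|a_i^c-\langle b_c,\ell_{c_i}\rangle\big\|\le\zeta:=6N\sqrt D\,M^2t^{-1/8}.$$
Set $\gamma=\varepsilon/(3mD)$ and $\tau=\gamma^3/4$, and take the least $t$ for which $\zeta\le\tau\sqrt\gamma$. Since $N\le D$, this $t$ is polynomially bounded, and so are $Q$ and $1/\delta$.

Call $c'$ a *candidate* for agent $i$ if $\mathbb E[b_{c'}]\ge\gamma$ and $|a_i^c-\langle b_c,\ell_{c'}\rangle|\le\tau$ for all $c$. Let $\mathcal E_i$ be the event that $c_i$ is a candidate. Since $\Pr[c_i=c]\le\mathbb E[b_c]$, Markov's inequality shows that $\mathcal E_i$ fails with probability at most $D\gamma+D\zeta^2/\tau^2\le2D\gamma$.

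Any two candidates $c',c''$ satisfy $|\langle b_c,\ell_{c'}-\ell_{c''}\rangle|\le2\tau$ for all $c$. Taking $c=c'$ and $c=c''$ gives
$$\|\ell_{c'}-\ell_{c''}\|^2\le4\tau/\gamma=\gamma^2.$$
Let $\hat\ell_i$ be the pointwise minimum of $\ell_{c'}$ over agent $i$'s candidates. On $\mathcal E_i$,
$$0\le\hat\ell_i\le\ell_{c_i}\qquad\text{and}\qquad\int(\ell_{c_i}-\hat\ell_i)\,d\pi\le D\gamma.\tag{7}$$

*Step 4: aggregating.* Let $\hat p$ have density proportional to $\prod_i\hat\ell_i$. If this is undefined, let $\hat p=\pi$.

On $\bigcap_i\mathcal E_i$, the measure $\hat p$ is obtained by multiplying the true posterior by $W=\prod_i\hat\ell_i/\ell_{c_i}\in[0,1]$ and normalizing. Both $\hat p$ and the true posterior dominate the unnormalized measure. Their distance is therefore at most the posterior mean of $1-W$, and
$$1-W\le\sum_i\big(1-\hat\ell_i/\ell_{c_i}\big).$$
Now $\mathcal E_i$ and $\hat\ell_i$ depend only on agent $i$'s data and coins, and given these, $\theta$ has density $\ell_{c_i}$. So (7) gives
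$$\mathbb E\Big[\mathbf 1_{\mathcal E_i}\big(1-\hat\ell_i(\theta)/\ell_{c_i}(\theta)\big)\Big]\le D\gamma.$$
Adding the failure probabilities, the expected distance is at most $3mD\gamma=\varepsilon$. ∎

Each target involves only earlier questions. This mechanism is therefore dominance solvable as well, by the proof of Lemma 2.

## 5 Scoring Agents Separately

Suppose now that the principal has $k$ samples, but each agent's score depends only on these and his own report. As Frongillo, Chen, and Kash observe for $k=1$, she can then elicit only functions of his *$k$-sample predictive*, the conditional law of her samples given $X_i$. The same limit applies to any mechanism in which each dataset has a unique dominant report. Indeed, against fixed reports of the others, an agent's expected score depends on his data only through this predictive.

**Theorem 10.** *If every agent has at most $N$ samples, then the $N$-sample predictives determine the global PPD in every model. For $k<N$ and two agents with $N$ samples each, no function of the $k$-sample predictives equals the global PPD almost surely in either of the following cases:*

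*(a) $p(x\mid\theta)=(1+\theta x)/2$ on $[-1,1]$, with $\theta$ uniform on $[-1,1]$;*

*(b) the categorical model on three outcomes, with a suitable prior of full support, depending on $N$.*

The model in (a) is a mixture of the densities $(1\pm x)/2$ with a uniformly distributed weight.

*Proof.* For the upper bound, let $P_i$ be conditional expectation given agent $i$'s $N$-sample predictive. That predictive determines $A_i^*f$ for every monomial $f$ of degree at most $N$. So for bounded $h$, the function $A_i(h-P_ih)$ is orthogonal to $V_N$, and it vanishes by Lemma 1. This gives (2), and Step 4 of Theorem 4 applies.

(a) An agent's posterior density with respect to $\pi$ is the polynomial $\ell(\theta)\propto\prod_{l\le N}(1+\theta x_l)$. It lies in the $N$-dimensional affine space of polynomials of degree at most $N$ with $\mathbb E[\ell]=1$. Near a dataset with distinct nonzero entries in $(-1,1)$, the map from data to $\ell$ is a diffeomorphism, since the numbers $-1/x_l$ are the simple roots of $\ell$.

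Take an open ball $O$ in the image of such a neighborhood. Its elements are positive on $[-1,1]$ and have degree exactly $N$. The joint density of the $2N$ samples is positive, so any almost-sure identity holds Lebesgue-almost everywhere on $O\times O$.

The mean of the global PPD is $\Phi(\ell_1,\ell_2)/3$, where
$$\Phi(\ell_1,\ell_2)=\frac{\mathbb E[\theta\ell_1\ell_2]}{\mathbb E[\ell_1\ell_2]}$$
and the expectations are under $\pi$. A $k$-sample predictive depends only on the first $k$ moments of the posterior. It is thus unchanged by adding to $\ell_1$ a multiple of the Legendre polynomial $\Lambda$ of degree $N$.

If $\Phi$ were almost surely a function of the predictives, then by Fubini's theorem and continuity it would be constant in that direction throughout $O\times O$. Differentiating gives
$$\mathbb E[\theta\Lambda\ell_2]=\Phi(\ell_1,\ell_2)\,\mathbb E[\Lambda\ell_2].$$
Fix $\ell_2\in O$. It has degree $N$, so $\mathbb E[\Lambda\ell_2]\ne0$, and $\Phi(\cdot,\ell_2)$ equals a constant $a$ on $O$. Then $\mathbb E[(\theta-a)\ell_1\ell_2]=0$ for all $\ell_1\in O$, and by linearity for all polynomials $\ell_1$ of degree at most $N$. Taking $\ell_1=\theta-a$ contradicts $\ell_2>0$.

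(b) Let $L=\theta_1^N$ and $L'=\theta_2^{N-1}\theta_3$, which are the likelihoods of two datasets. Put $F=L-L'$, and let $v(\theta)$ be the vector of all products $\theta_1^a\theta_2^b\theta_3^c$ with $a+b+c=N-1$.

We claim that $0$ is interior to the convex hull of the vectors $F(\theta)v(\theta)$, as $\theta$ ranges over the simplex. Otherwise, a separating hyperplane gives a nonzero form $q$ of degree $N-1$ with $qF\ge0$ on the simplex, and hence on the positive orthant. Since $F$ changes sign at each point $(s,1,s^N)$ with $s>0$, the form $q$ vanishes at these points. But there the entries of $v$ are the distinct powers $s^{a+Nc}$. So $q=0$, a contradiction.

We can therefore mix a small multiple of the uniform distribution with a finitely supported one to get a prior of full support with $\mathbb E[Fv]=0$. On the simplex, the entries of $v$ span all polynomials of degree less than $N$. Hence $\mathbb E[L]=\mathbb E[L']$, and the two datasets have the same $k$-sample predictive.

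For a sequence of samples $Y$ with likelihood $L_Y$, put
$$\lambda(Y)=\frac{\mathbb E[L_YL]}{\mathbb E[L_YL']}.$$
Suppose the two datasets of agent 1 gave the same global PPD in combination with every dataset $Y$ of agent 2. Then appending a sample to a sequence $Y$ of length $N$ would never change $\lambda(Y)$. Two such sequences that differ in one entry have a common extension, up to order. So $\lambda$ would be constant on sequences of length $N$, and the constant would be $1$ because $\sum_YL_Y=1$. Then $F$ would be orthogonal to every form of degree $N$, including itself. This contradicts full support. ∎

## 6 Future Work

Theorem 5 assumes independent sample sizes. Corollary 7 removes this assumption for almost every joint law in finite models. We do not know whether any exceptional law exists.

The polynomial in Theorem 9 has large degree, and we have not tried to reduce it. It would be useful to know whether two agents suffice there, and whether the bounds can be polynomial in $K$ and $N$ jointly. A related question is how many levels of reasoning are needed. Theorem 10 shows only that one level is too few.

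Finally, our agents hold their data at no cost. Frongillo, Chen, and Kash ask whether a principal can induce agents to acquire an efficient amount of costly data. Our results show that she can recover the pooled forecast from the data they hold. Whether a one-sample mechanism can also make efficient acquisition the unique outcome remains open.
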